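\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\K}{\mathcal{K}}
\newcommand{\db}{d_{\square}}
\newcommand{\dc}{\overline{d}_{\square}}
\newcommand{\dt}{d_{\Delta}}

\begin{document}
\title{Cubulations, immersions and a linear bound for bubble moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57Q15, 57R42; Secondary 52B22, 52B70}

\begin{abstract}
Funar mapped the cubulations of a closed manifold, modulo bubble moves, onto the bordism group of codimension one immersions, and Adiprasito and Liu showed that this map is bijective. We prove quantitative forms of both statements, which are optimal up to constants depending only on the dimension. Every bordism class contains a cubulation whose size is linear in that of any given triangulation. Two cubulations in the same class are related by a number of bubble moves which is linear in the Pachner distance of their barycentric subdivisions plus the Pachner complexity of their links. The last term can be replaced by the number of cubes in dimensions at most 3, and cannot be so replaced in dimensions at least 5.
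\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Outline}
Any two triangulations of a closed PL $n$-manifold $M$ are related by Pachner moves (\cite{Pa,Li}). The cubical counterpart of a Pachner move is a \emph{bubble move}. It replaces a subcomplex isomorphic to an $n$-ball in the boundary of the $(n+1)$-cube, called the support, by the complementary ball. Habegger asked which cubulations are related by such moves.

The midplanes of the cubes of a cubulation $C$ form a codimension one immersion $\varphi_C$ with normal crossings (an nc-immersion). Let $\widetilde{CB}(M)$ be the set of cubulations of $M$ up to isotopy and bubble moves, and let $\mathcal I(M)$ be the bordism group of codimension one nc-immersions. Funar (\cite[Theorem 1.4]{F1}) proved that $C\mapsto\varphi_C$ induces a surjection
\[ I:\widetilde{CB}(M)\longrightarrow \mathcal I(M). \]
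He conjectured that $I$ is bijective and proved this for surfaces (\cite{F2}; see also \cite{BEE}). The conjecture was settled in all dimensions by Adiprasito and Liu (\cite{AL}). The proofs of surjectivity and of injectivity use an unspecified number of subdivisions, and they leave the following open.

\begin{problem}
How many cubes are needed to represent a bordism class, and how many bubble moves are needed to relate two cubulations in the same class?
\end{problem}

We answer both questions by comparison with triangulations. The constants depend neither on the manifold nor on the bordism class. They come from finiteness arguments, and we do not compute them. The theorem of \cite{AL} is not used, and it follows from Theorem~\ref{moves} below.

Throughout, $\#P$ is the total number of cells of a complex $P$, and $\sd P$ is its barycentric subdivision. The letter $c$ denotes positive constants depending only on $n$, not always the same. As in \cite{F1}, two cubes may have several maximal faces in common. A cubical complex is \emph{standard} if two cubes which meet always do so in a single cube.

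\subsection{Small cubulations in a bordism class}

\begin{theorem}\label{small}
\begin{enumerate}
\item Let $T$ be a triangulation of a closed $n$-manifold $M$. Every class in $\mathcal I(M)$ is represented by a standard cubulation which subdivides each simplex of $T$ into at most $c$ cubes.
\item Let $W$ be a compact $n$-manifold and $C$ a cubulation of $\partial W$. Let $T$ be a triangulation of $W$ whose restriction to $\partial W$ is either $\sd C$ or a subdivision of $C$ without new vertices. If $\varphi_C$ bounds a proper nc-immersion in $W$, then $C$ extends to a cubulation of $W$ with at most $c\,\#T$ cubes. The extension is standard if $C$ is.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is clearly necessary. Both bounds are optimal up to the constant, since $\#\sd X\le c\,\#X$ for every cubulation $X$. In particular the smallest cubulation in any bordism class has the same size, up to a factor $c$, as the smallest triangulation of $M$. For domains in $\mathbf R^3$, linear size extensions were obtained by Eppstein (\cite{Ep}) in the simply connected case and by Erickson (\cite{Er}) in general.

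\subsection{The number of bubble moves}
For cubulations $C,C'$ of $M$, let $\db(C,C')$ be the least number of bubble moves relating them. Let $\dt(C,C')$ be the least number of Pachner moves relating $\sd C$ and $\sd C'$. In both cases the decompositions are taken up to isotopy. A move \emph{removes} the cells which lie in its support but not in the boundary of the support. A sequence of moves is \emph{complete} if it removes every initial vertex. We write $\dc(C,C')$ for the least length of a complete sequence of bubble moves from $C$ to $C'$.

For a triangulated sphere $L$, let $\lambda(L)-1$ be the least number of Pachner moves turning $L$ into the boundary of a simplex, with $\lambda(\emptyset)=1$. Let $L_\rho$ be the barycentric subdivision of the link of a cube $\rho$, and put
\[ \|C\|=\sum_{\rho\in C}\lambda(L_\rho). \]
Notice that $\dt$ and $\|C\|$ are defined by simplicial moves only.

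\begin{theorem}\label{moves}
Let $C,C'$ be cubulations of a closed $n$-manifold with $I(C)=I(C')$. Then
\[ c^{-1}\dt(C,C')\ \le\ \db(C,C')\ \le\ \dc(C,C')\ \le\ c\,\big(\dt(C,C')+\|C\|+\|C'\|\big)<\infty . \]
The upper bound for $\dc$ is sharp for every such pair:
\[ \dt(C,C')+\|C\|+\|C'\|\ \le\ c\,\dc(C,C'). \]
If $C$ and $C'$ are standard, the upper bound is achieved by a sequence of standard cubulations.
\end{theorem}

Thus any upper bound for Pachner moves yields one for bubble moves. For instance:

\begin{corollary}\label{spheres}
Let $C,C'$ be cubulations of $S^n$ with shellable barycentric subdivisions, such as boundaries of cubical polytopes, or arbitrary cubulations of $S^2$. If $I(C)=I(C')$, then $\db(C,C')\le c\,(\#C+\#C')$.
\end{corollary}

The linear order cannot be improved, since one move changes the number of cubes by a bounded amount.

\subsection{The role of the links}
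If the vertex degrees are bounded, then $\|C\|$ is comparable to $\#C$. One would therefore expect that all bubble equivalent cubulations satisfy
\begin{equation}\label{naive}
\db(C,C')\le c\,\big(\dt(C,C')+\#C+\#C'\big).
\end{equation}
This turns out to depend on the dimension.

\begin{theorem}\label{links}
\begin{enumerate}
\item For $n\le3$ the inequality \eqref{naive} holds.
\item For $n=4$ it holds if and only if $\lambda(L)=O(\#L)$ for triangulated $3$-spheres $L$.
\item For $n\ge5$ it fails on $S^n$. In fact $\db$ is not bounded by any tower of exponentials of fixed height in $\dt+\#C+\#C'$. For $n\ge 6$ it is not bounded by any computable function of this quantity.
\end{enumerate}
\end{theorem}

We do not decide the condition in (2), which is, to our knowledge, an open question about the $3$-sphere.

\subsection{Methods and conventions}
There are two main steps. In Section 2 we show that the two hemispheres of a cubulated ball are bubble equivalent relative to the equator. We follow the strategy of \cite{AL}, which is to make a cobordism collapsible and then shellable, but we carry it out with the thickening of Babson and Chan (\cite{BC}). In Section 3 we show that extending a cubulation is an extension problem for maps into a space with finite homotopy groups. Hence finitely many patterns suffice on each type of cell. That finite homotopy groups lead to linear bounds is a principle of quantitative topology (\cite{FW,CDMW}). Finite lists of patterns are used in \cite{Ep,Er}, and a related homotopy theory of cubical sets and immersions is developed in \cite{FRS}. Section 4 combines the two steps on the trace of a sequence of moves, and Section 5 treats the links.

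We work in the PL category. A \emph{cell complex} is a finite family of balls whose interiors partition a polyhedron, the boundary of each ball being a union of others. We use the same letter for a complex and its polyhedron. By coning, an isomorphism of face posets is realized by a homeomorphism, which may be prescribed on a subcomplex. A complex is \emph{cubical} if every cell has the face poset of a cube. Triangulations are simplicial complexes. By the Alexander trick, replacing a ball in a decomposition of $M$ by another ball with the same boundary gives a decomposition well defined up to isotopy. We use two facts about Pachner moves.
\begin{itemize}
\item[(P1)] Every triangulated ball can be turned into the cone over its boundary by Pachner moves (\cite{Ca}).
\item[(P2)] A shellable $n$-ball with $t$ facets, lying in a triangulated $n$-manifold, can be turned into the cone over its boundary by $t$ moves. One absorbs the facets into a cone with a new apex, in the order of the shelling (\cite{Pa,Li}).
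\end{itemize}

\section{Cubulations of balls}

\subsection{Hemispheres are equivalent}
This section is devoted to the following relative statement.

\begin{proposition}\label{hemi}
Let $X$ be a cubulated $(n+1)$-ball. Suppose that $\partial X=D_-\cup D_+$, where the subcomplexes $D_\pm$ are $n$-balls meeting in their common boundary $S$. Then there is a sequence of bubble moves from $D_-$ to $D_+$, keeping $S$ fixed, such that:
\begin{enumerate}
\item every interior vertex of $D_-$ is removed;
\item if $E$ is any cubical complex with $E\cap X=S$, and both $E\cup D_\pm$ are standard, then $E\cup D$ is standard for every intermediate ball $D$.
\end{enumerate}
\end{proposition}

\subsection{Shellings}
Let $F$ be a subcomplex of a simplicial or cubical complex $Y$. We write $F\nearrow Y$ if $Y=F\cup e_1\cup\dots\cup e_r$, where the $e_i$ are cells of the same dimension $m$ and each
\[ B_i=e_i\cap(F\cup e_1\cup\dots\cup e_{i-1}) \]
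is an $(m-1)$-ball. When $F=\emptyset$ no condition is put on $B_1$. Recall that a union of facets of a cube is a ball exactly when it contains some facet but not the opposite one (\cite[Lemma 1]{BEE}). If $F\nearrow Y$ and $Y$ is cubical, we have the following.
\begin{itemize}
\item[(S1)] Let $G$ be a possibly empty union of facets of a cube $\rho$. If $F\ne\emptyset$, or if $G$ is a ball, then $(\rho\times F)\cup(G\times Y)\nearrow\rho\times Y$. Indeed $\rho\times e_i$ is attached along $(\rho\times B_i)\cup(G\times e_i)$.
\item[(S2)] If $F\neq\emptyset$, then $Y$ collapses onto $F$. Indeed one can write $e_i=\phi\times[0,1]$ and $B_i=(\phi\times0)\cup(G\times[0,1])$, and collapse vertically.
\item[(S3)] If $Y$ is an $(n+1)$-ball and $F\subset\partial Y$ is an $n$-ball, then bubble moves transform $F$ into the closure of $\partial Y- F$, through subcomplexes of $Y$.
\end{itemize}
To see (S3), let $F_i$ be the support of the mod 2 chain $F+\partial e_1+\dots+\partial e_i$. An $n$-cube lies in at most two of the $e_i$, and in only one if it belongs to $F$. Hence $e_i\cap F_{i-1}=B_i$, and $F_{i-1}\to F_i$ is a bubble move with support $B_i$.

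The next lemma combines an argument of Adiprasito and Izmestiev (\cite{AI}) with line shellings (\cite{BM}).

\begin{lemma}\label{shell}
Let $T$ be a triangulated $m$-ball, and let the subcomplex $F\subset\partial T$ be empty or an $(m-1)$-ball. Then $\sd^jF\nearrow\sd^jT$ for all large $j$.
\end{lemma}

\begin{proof}
Any linear subdivision of a simplicial complex is refined by an iterated derived subdivision of that complex, for a suitable choice of the new vertices (\cite[Chapter 1]{Ze}). So some $\sd^iT$ can be realized as a linear triangulation $T_1$ of a simplex $\Delta$, with $F$ corresponding to a facet if it is nonempty. Let $f_1,f_2,\dots$ be affine equations of the hyperplanes spanned by the $(m-1)$-simplices of $T_1$. For all large $j$, we can realize $\sd^jT$ as an iterated derived subdivision $T_2$ of $T_1$ which refines this arrangement of hyperplanes.

There is a function $g$, linear on the simplices of $T_2$, which is strictly convex across every $(m-1)$-simplex of $T_2$ not lying in the $(m-1)$-skeleton of $T_1$. It is obtained by slightly lowering the new vertex at each stellar subdivision. For small $\varepsilon>0$ the function $h=\sum|f_k|+\varepsilon g$ is then strictly convex across every interior $(m-1)$-simplex of $T_2$. Thus $h=\max_s\ell_s$, where $\ell_s$ is the affine function agreeing with $h$ on the $m$-simplex $s$.

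Choose a generic point $p$ just beyond the facet $F$, or inside $\Delta$ if $F=\emptyset$. Order the $m$-simplices by decreasing $\ell_s(p)$. A facet of $s$ visible from $p$ lies in $F$ or in an earlier simplex. If $x\in s$ lies on no visible facet, then the segment from $x$ to $p$ starts inside $s$. In that case $x\notin F$, and $\ell_s(p)\ge\ell_{s'}(p)$ for every $s'$ containing $x$. So $s$ is attached exactly along its visible facets. These form a ball unless $p\in s$, in which case $s$ comes first.
\end{proof}

Let $Q(T)$ be the usual cubical subdivision of a simplicial complex $T$, in which an $m$-simplex is cut into $m+1$ cubes. Its cubes are the intervals $[\tau_0,\tau_1]$ in the poset of nonempty simplices, and their faces are the subintervals. It is standard.

\begin{lemma}\label{cubshell}
If $F\nearrow T$, then $Q(F)\nearrow Q(T)$.
\end{lemma}

\begin{proof}
Suppose that the simplex $s$ is attached along the facets opposite to the vertices in a proper subset $A$ of its vertex set. Add the cubes $[v,s]$ one at a time, taking first those with $v\notin A$. For $w\ne v$, the facets $[v,s-w]$ and $[vw,s]$ of $[v,s]$ are opposite. The cube $[v,s]$ is attached along the union of the facets $[v,s-w]$ with $w\in A$ and the facets $[vw,s]$ with $w$ earlier than $v$. If $v\in A$, any $w\notin A$ contributes exactly one facet. If $v\notin A$, the same holds for any $w\in A$ and for any earlier $w$. So this union is a ball, except for the first cube when $A=\emptyset$.
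\end{proof}

\subsection{Thickenings}
Let $X$ be a cubical complex. The dual cell $\rho^*\subset\sd X$ of a cube $\rho$ consists of the chains of cubes containing $\rho$. It is the cone over $L_\rho=\bigcup_{\sigma>\rho}\sigma^*$. If $X$ is an $m$-manifold, then $\rho^*$ is a ball of dimension $m-\dim\rho$, with boundary $L_\rho\cup(\rho^*\cap\partial X)$.

Fix $j\ge0$ and form the cone $o*\sd X$. We give it, and all its subcomplexes, the cubulation induced by $Q=Q(\sd^j(o*\sd X))$. Define two subcomplexes of $X\times Q$ by
\[ \Gamma X=\bigcup_{\rho\in X}\rho\times\rho^*,\qquad ZX=\bigcup_{\rho\in X}\rho\times(o*\rho^*). \]
The first is the thickening along $\varphi_X$ in the sense of \cite{BC}. We identify $X$ with $X\times o\subset ZX$. For a subcomplex $A\subset X$ we have $\Gamma A\subset\Gamma X$ and $ZA\subset ZX$, and both operations preserve unions and intersections.

\begin{lemma}\label{collar}
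\begin{enumerate}
\item There is a homeomorphism $ZX\to X\times[0,1]$ extending the identification $X=X\times0$, which sends $ZA$ onto $A\times[0,1]$ and $\Gamma A$ onto $A\times1$ for every subcomplex $A$.
\item A subcomplex $Y\subset ZX$ is standard as soon as $Y\cap X$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a cube $\sigma=[-1,1]^k$, realize $o*\sigma$ as $\{(u,t):0\le t\le1,\ |u_i|\le t\}$. Then $Z\sigma$ consists of the points $(x,u,t)$ such that, for each $i$, either $u_i=0$ or $x_i$ is the sign of $u_i$. The linear map $(x,u,t)\mapsto(x+u,t)$ sends it bijectively onto the frustum $\{(z,t):0\le t\le1,\ |z_i|\le1+t\}$. It sends the sets $\rho$, $\Gamma\rho$, $Z\rho$, for $\rho\le\sigma$, onto the faces of the frustum. Hence these sets, for $\rho\in X$, form a cell complex with the face poset of $X\times[0,1]$.

(2) Suppose that the cubes $\rho\times q$ and $\rho'\times q'$ of $Y$ meet. Then $q\cap q'$ is a cube. If it equals $o$, then $\rho$ and $\rho'$ belong to $Y\cap X$. Otherwise their dual cells meet, so that they are faces of a common cube. In both cases $\rho\cap\rho'$ is a cube.
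\end{proof}

\begin{lemma}\label{three}
Let $X$ be a cubulated $(n+1)$-ball and let the subcomplex $D\subset\partial X$ be an $n$-ball. For all large $j$:
\begin{enumerate}
\item $D\nearrow ZD$;
\item $\Gamma X$ collapses onto $\Gamma D$;
\item if $X$ collapses onto $D$, then $\Gamma D\nearrow\Gamma X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j$ so large that Lemmas \ref{shell} and \ref{cubshell} apply to the finitely many pairs of balls occurring below.

(1) Here dual cells are taken in $D$. Add the blocks $\rho\times(o*\rho^*)$ to $D$ by decreasing $\dim\rho$. Each is attached along $\rho\times(o*L_\rho)$. Now $o*L_\rho$ is a ball of codimension zero in the boundary of the ball $o*\rho^*$. So $o*L_\rho\nearrow o*\rho^*$, and (S1) applies.

(2) For a cube $q$ of $Q$ lying in $\sd X$, let $\kappa(q)$ be the largest cube $\rho$ with $q\subset\rho^*$. The cubes of $\Gamma X$ are the $\rho\times q$ with $\rho\le\kappa(q)$, and $\Gamma D$ consists of those with $q\subset D$. By (S2), $Q|_X$ collapses onto $Q|_D$, so it suffices to lift an elementary collapse. Let $q$ be a free facet of $q'$. Then $\kappa(q')\le\kappa(q)$. Since a cube collapses onto each of its faces, we can first collapse $\kappa(q)\times q$ onto $(\kappa(q')\times q)\cup(\kappa(q)\times\partial q)$. We then remove the pairs $(\rho\times q,\rho\times q')$, for $\rho\le\kappa(q')$, by decreasing $\dim\rho$.

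(3) For a subcomplex $A\subset X$ put $N(A)=\bigcup_{\rho\in A}\rho\times\rho^*$, with dual cells taken in $X$. Add the blocks $\rho\times\rho^*$, for $\rho\in D$, to $\Gamma D$ by increasing $\dim\rho$. Each is attached along $(\rho\times(\rho^*\cap D))\cup(\partial\rho\times\rho^*)$. Since $\rho^*\cap D$ is a ball of codimension zero in $\partial\rho^*$, (S1) gives $\Gamma D\nearrow N(D)$.

Next let $A'$ collapse onto $A$ by the removal of a cube $\sigma$ and its free facet $\rho$. The block $\sigma\times\sigma^*$ meets $N(A)$ in $G\times\sigma^*$, where $G=\sigma\cap A$ is a ball. After it has been added, $\rho\times\rho^*$ is attached along $(\rho\times\sigma^*)\cup(\partial\rho\times\rho^*)$. Applying (S1) to $\emptyset\nearrow\sigma^*$ and to $\sigma^*\nearrow\rho^*$, we get $N(A)\nearrow N(A')$. Hence $N(D)\nearrow N(X)=\Gamma X$.
\end{proof}

\subsection{The proof of Proposition \ref{hemi}}
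Take $j$ large, and put $X'=\Gamma X$, $D'_\pm=\Gamma D_\pm$ and $S'=\Gamma S$. By Lemma \ref{collar}(1) these again satisfy the hypotheses of the proposition. By Lemma \ref{three}(2), $X'$ collapses onto $D'_-$. Thicken a second time, with a new large value of $j$. Then Lemma \ref{three}(1),(3) and (S3) give bubble equivalences relative to the boundary
\[ D_\pm\sim ZS\cup D'_\pm,\qquad D'_\pm\sim ZS'\cup\Gamma D'_\pm,\qquad \Gamma D'_-\sim\Gamma D'_+ . \]
Together they relate $D_-$ to $D_+$. The first one removes all interior vertices of $D_-$.

Let $E$ be as in (2). The first equivalences take place in $E\cup ZD_\pm\subset Z(E\cup D_\pm)$, which is standard by Lemma \ref{collar}(2). In particular $E'\cup D'_\pm$ is standard, where $E'=E\cup ZS$, and the same argument applies to the second equivalences. The third takes place in the subcomplex $E'\cup ZS'\cup\Gamma X'$ of $Z(E'\cup X')$. This subcomplex meets $E'\cup X'$ in $E'$, so it is standard too. \qed

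\section{Extending cubulations}

\subsection{The classifying space}
Let $J=[-1,1]$. Let $\K$ be the category whose objects are the cubes $J^k$, $k\ge0$, and whose morphisms are the isometries onto faces. Let $B\K$ be the realization of its nerve. Given a cubical complex $X$, identify each of its cubes with some $J^k$. This defines a functor from the face poset of $X$ to $\K$, hence a map
\[ \gamma_X:X\longrightarrow B\K . \]
Other identifications give a naturally isomorphic functor. So they change $\gamma_X$ by a homotopy, which is stationary on any subcomplex where the identifications are unchanged.

A \emph{cubical subdivision} of a cell complex $P$ is a cubulation of its polyhedron in which every cell of $P$ is a subcomplex. Theorem \ref{small} will follow from three propositions.

\begin{proposition}\label{finite}
The space $B\K$ is connected and its homotopy groups are finite.
\end{proposition}

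\begin{proposition}\label{extend}
Let $A$ be a subcomplex of a cell complex $P$. A cubical subdivision $C$ of $A$ extends to one of $P$ if and only if $\gamma_C$ extends continuously over $P$.
\end{proposition}

\begin{proposition}\label{bounded}
There is a function $b:\mathbf N\to\mathbf N$ with the following property. Let $A$ be a cubical subcomplex of a cell complex $P$, such that $\gamma_A$ extends over $P$. Then $P$ has a cubical subdivision which leaves $A$ unchanged and divides each cell with at most $m$ faces into at most $b(m)$ cubes. If $A$ is standard, so is this subdivision.
\end{proposition}

\subsection{The proof of Proposition \ref{finite}}
The space is connected because $J^0$ maps to every object. The product of cubes makes it an H-space with unit $J^0$. By Serre's theorem (\cite{Se}), a connected H-space with finite reduced integral homology groups has finite homotopy groups. So we compute homology.

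Let $\K_k$ be the full subcategory on $J^0,\dots,J^k$, and let $G_k$ be the symmetry group of $J^k$. For $k\geq 1$, the chain complex of the pair $(B\K_k,B\K_{k-1})$ has as a basis the strings of morphisms ending at $J^k$. Such a string consists of a string $a_1\to\dots\to a_p\to J^k$, with $p\ge0$ and $a_i\in\K_{k-1}$, followed by $q\ge0$ elements of $G_k$. The first part is a $(p-1)$-simplex of the nerve of the comma category $\K_{k-1}/J^k$. The relative chain complex is therefore the bar complex of $G_k$ with coefficients in the augmented chain complex of this nerve, shifted by one.

The comma category is equivalent to the poset of proper faces of $J^k$. Its nerve is thus a homotopy $(k-1)$-sphere, and $G_k$ acts on the reduced homology by the determinant. It follows that
\[ H_i(B\K_k,B\K_{k-1})\cong H_{i-k}(G_k;\mathbf Z_{\det}). \]
This group vanishes for $i<k$, equals $\mathbf Z/2\mathbf Z$ for $i=k$, and is finite for $i>k$. As $B\K_0$ is a point, every $\widetilde H_i(B\K)$ is finite. \qed

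\subsection{The proof of Proposition \ref{extend}}
We begin with the case in which there is no obstruction.

\begin{lemma}\label{retract}
If the subcomplex $A$ is a retract of $P$, then every cubical subdivision of $A$ extends to $P$.
\end{lemma}

\begin{proof}
Let $\omega$ be a facet of a cell $e$, and let $F$ be the closure of $\partial e-\omega$, which is a ball. A cubical subdivision of $F$ extends to $e$: identify $e$ with $F\times[0,1]$ so that $F=F\times0$, and take the product cubulation. We call this an \emph{elementary extension}.

Let $\mathcal S$ be the $\Delta$-set whose $k$-simplices are the cubical subdivisions of the standard $k$-simplex, with face maps given by restriction. Elementary extensions show that $\mathcal S$ satisfies the Kan condition. A cubical subdivision of an ordered simplicial complex is the same as a $\Delta$-map to $\mathcal S$. By \cite[\S5]{RS}, a continuous map to the realization of a Kan $\Delta$-set which is a $\Delta$-map on a subcomplex is homotopic, relative to that subcomplex, to a $\Delta$-map. Composing with the retraction, we obtain the lemma when $P$ is simplicial.

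In general consider the cell complex $P\times[0,1]$, with its top subdivided into $\sd P$. We start from the given subdivision of $A\times0$ and extend it over $\sigma\times[0,1]$, for $\sigma\in A$, by increasing dimension. To do so, choose a top dimensional simplex $\omega$ of $\sd\sigma\times1$. The complement of its interior in $\sd\sigma\times1$ retracts onto $\partial\sigma\times1$, so the simplicial case applies to it. An elementary extension then takes care of $\omega$ and $\sigma\times[0,1]$. Next we extend from $\sd A\times1$ to $\sd P\times1$, by the simplicial case. Finally, for $\sigma\notin A$ and by increasing dimension, we make elementary extensions over $\sigma\times[0,1]$ with $\omega=\sigma\times0$. The restriction to $P\times0$ is the required subdivision.
\end{proof}

The condition in Proposition \ref{extend} is obviously necessary. For the converse, we embed $C$ in an infinite cubical complex $U$ homotopy equivalent to $B\K$.

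Let $\mathcal E$ be the category with objects $(J^k,i)$, $i\in\mathbf N$. For $i<i'$ the morphisms from $(J^k,i)$ to $(J^l,i')$ are the morphisms $J^k\to J^l$ of $\K$, and all other morphisms are identities. Each comma category $\mathcal E/J^k$ is a directed poset. Hence $B\mathcal E\to B\K$ is a homotopy equivalence, by Quillen's Theorem A (\cite{Qu}). The nondegenerate simplices of $B\mathcal E$ are embedded. Numbering the cubes of $C$ in order of increasing dimension embeds $\sd C$ in $B\mathcal E$, and this embedding lifts $\gamma_C$.

For a nondegenerate simplex $\tau$ of $B\mathcal E$, let $\kappa(\tau)$ be the cube of its first vertex. If $\tau'$ is a face of $\tau$, then $\tau$ provides a face inclusion $\kappa(\tau)\to\kappa(\tau')$. Glue the products $\kappa(\tau)\times Q(\tau)$ along these inclusions. The result is a cubical complex $V$ with a projection to $B\mathcal E$. The preimage of a closed simplex is an iterated mapping cylinder of maps between cubes, hence is contractible. So the projection is a homotopy equivalence.

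The part of $V$ over $\sd C$ is $\Gamma C$, with $j=0$. Put $U=V\cup_{\Gamma C}ZC$. By Lemma \ref{collar}(1), $U$ deformation retracts onto $V$. The resulting map $C\to\Gamma C\to\sd C$ sends every cube into itself, so it is homotopic to the identity. Thus the inclusion $C\subset U$ corresponds to $\gamma_C$ under the equivalence $U\simeq B\K$.

If $\gamma_C$ extends over $P$, this inclusion therefore extends to a map from $P$ to a finite subcomplex $U_0\subset U$. The cubes of $U_0$ and the cells of $P$ outside $A$ form a cell complex $P\cup_CU_0$, which retracts onto $U_0$. By Lemma \ref{retract} it has a cubical subdivision leaving $U_0$ unchanged. Restrict this subdivision to $P$. \qed

\subsection{The proof of Proposition \ref{bounded}}
Call two cubulated $k$-balls $Y,Y'$ with the same boundary $S$ \emph{similar} if $\gamma$ is null-homotopic on the sphere $Y\cup_SY'$. Equivalently, $\gamma_Y$ and $\gamma_{Y'}$ are homotopic relative to $S$, once the two balls are identified. For a given $S$ there are finitely many similarity classes, by Proposition \ref{finite}.

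Put $Y^+=Z(\partial Y)\cup\Gamma Y$, with $j=0$. By Lemma \ref{collar}(1) this is a ball, and $Y\cup Y^+$ bounds the cubulated ball $ZY$. So $Y^+$ is similar to $Y$. Only finitely many cubical complexes have a given number of cubes. Hence there is a nondecreasing function $\beta$ such that every similarity class with boundary $S$ contains a ball of the form $Y^+$ with at most $\beta(\#S)$ cubes. We call such a ball \emph{small}.

We construct inductively cubical subdivisions $X_k$ of $A\cup P^{(k)}$ such that $\gamma_{X_k}$ extends over $P$. Start with $X_0=A\cup P^{(0)}$. Given $X_{k-1}$, extend it to a cubical subdivision $X$ of $P$, by Proposition \ref{extend}. On each $k$-cell outside $A$, replace the cubulation given by $X$ by a similar small ball. This defines $X_k$. The map $\gamma_{X_k}$ is homotopic to the restriction of $\gamma_X$, so it extends over $P$.

The proper faces of a cell with at most $m$ faces have at most $m-1$ faces each. So we can take $b(1)=1$ and
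\[ b(m)=\max\{m,\ b(m-1),\ \beta(m\,b(m-1))\}. \]
Finally, if $E$ is standard and $Y^+$ is attached to it along $\partial Y$, then $E\cup Y^+\subset Z(E\cup Y)$ is standard by Lemma \ref{collar}(2). So all $X_k$ are standard if $A$ is. \qed

\subsection{The proof of Theorem \ref{small}}
It remains to connect $B\K$ with immersions.

\begin{lemma}\label{bord}
Let $C$ be a cubulation of $\partial W$. If $\varphi_C$ bounds a proper nc-immersion in $W$, then $\gamma_C$ extends over $W$.
\end{lemma}

\begin{proof}
Stratify $W$ by the multiplicity of the immersion. Choose a triangulation $T$ which refines $\sd C$ on the boundary and in which the strata are unions of open simplices. Let $\tau$ be a simplex whose interior has multiplicity $k$. The components of the strata in its open star correspond to the $3^k$ faces of the arrangement of $k$ coordinate hyperplanes. Ordered by reverse incidence, they form the face poset of a $k$-cube $\kappa(\tau)$. For $\tau\le\tau'$, the inclusion of open stars identifies $\kappa(\tau')$ with a face of $\kappa(\tau)$, as one sees in the local model. We obtain a contravariant functor from the face poset of $T$ to $\K$, hence a map $W\to B\K$.

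The components of the strata in $\partial W$ are the open dual cells of $C$. So for $\tau\subset\partial W$, the cube $\kappa(\tau)$ is the largest $\rho\in C$ with $\tau\subset\rho^*$. On $\partial W$ our map is thus the composition of $\gamma_C$ with the simplicial map $\sd\partial T\to\sd C$ given by $\kappa$. The latter sends every cube of $C$ into itself, so it is homotopic to the identity.
\end{proof}

For part (2) of the theorem, attach the collar $C\times[0,1]$ to $W$ along $C\times1$. The simplices of $T$ and the cells $\rho\times0$ and $\rho\times[0,1]$ form a cell decomposition of a copy of $W$, with boundary $C$. It has at most $c\,\#T$ cells, each with at most $c$ faces. Apply Lemma \ref{bord} and Proposition \ref{bounded}.

For part (1), choose a cubulation $C$ in the given class, by \cite[Theorem 1.4]{F1}. The two ends of a cubulated cylinder have bordant immersions. So by Lemma \ref{collar} we may replace $C$ by $\Gamma C$ and assume that it is standard. Decompose $M\times[0,2]$ by the cells of $C\times[0,1]$ and of $T\times[1,2]$, with a common subdivision of $C$ and $T$ on the level $M\times1$. Apply Proposition \ref{bounded} with $A=C\times0$, which is a retract. The cubulation obtained on $M\times2$ is standard and lies in the given class. It divides each simplex of $T$ into at most $b(2^{n+1})$ cubes. \qed

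\section{The proof of Theorem \ref{moves}}

\subsection{Cell moves}
A \emph{cell move} on a cell decomposition of a closed $n$-manifold replaces a subcomplex $B$, which is an $n$-ball, by another decomposed $n$-ball $B'$ with the same boundary. Its \emph{size} is $\#B+\#B'$. Pachner moves and bubble moves have size at most $c$.

\begin{lemma}\label{topachner}
A cell move changes the barycentric subdivision by a number of Pachner moves which is bounded in terms of its size.
\end{lemma}

\begin{proof}
There are finitely many pairs $(B,B')$ of a given size. By (P1), both $\sd B$ and $\sd B'$ can be turned into the cone over $\sd\partial B$. These moves remain legal in the ambient triangulation, because $\sd\partial B$ is a full subcomplex of it.
\end{proof}

\begin{lemma}\label{star}
Let $P$ be a subdivision of a cubulation $C$ of $M$, in which each closed cube consists of at most $m$ cells. Then $P$ can be turned into $\sd C$ by $2\sum_{\dim\rho\ge1}\lambda(L_\rho)$ cell moves, of size bounded in terms of $m$ and $n$. With $2\|C\|$ such moves one can also remove every vertex of $C$.
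\end{lemma}

\begin{proof}
Let $P_k$ be obtained from the restriction of $P$ to the $k$-skeleton of $C$ by coning the remaining cubes from their barycenters, by increasing dimension. Then $P_n=P$ and $P_0=\sd C$. One passes from $P_k$ to $P_{k-1}$ by replacing, for each $k$-cube $\rho$, the ball $R*L_\rho$ by $R'*L_\rho$. Here $R=P|_\rho$, and $R'$ is the cone over $\partial R$. These balls have disjoint interiors. For a vertex $\rho$ we may make the same replacement, with $R'$ a new vertex. It suffices to realize each replacement by $2\lambda$ cell moves, where $\lambda=\lambda(L_\rho)$.

There are $(n-k)$-simplices $s_1,\dots,s_\lambda$ and spheres $\Sigma_1=\partial s_1,\ \Sigma_2,\dots,\Sigma_\lambda=L_\rho$, where $\Sigma_{i-1}$ is obtained from $\Sigma_i$ by replacing a ball $\partial_+s_i\subset\partial s_i$ by its complement $\partial_-s_i$. Starting from $R*\Sigma_\lambda$, perform the moves
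\[ R*\partial_+s_i\ \longrightarrow\ (R*\partial_-s_i)\cup(\partial R*s_i),\qquad i=\lambda,\dots,2, \]
and finally $R*\partial s_1\to\partial R*s_1$. Each of them exchanges complementary balls in $\partial(R*s_i)$. After the move of index $i\ge2$ the decomposition contains $R*\Sigma_{i-1}$, so the next move is possible. The last move removes the interior cells of $R$. The result is $\partial R*E$, where $E$ is the cell complex obtained by gluing $s_\lambda,\dots,s_1$ successively to $L_\rho$. Since $\partial R'=\partial R$, the same result is reached from $R'*L_\rho$.
\end{proof}

Applied to $C$, to $C'$ and to a common subdivision, these two lemmas show that $\dt(C,C')$ is always finite.

\subsection{The upper bound}
By Lemma \ref{star} there is a complete sequence of cell moves of size at most $c$,
\[ C=P_0\to\dots\to\sd C\to\dots\to\sd C'\to\dots\to P_r=C', \]
with $r=\dt(C,C')+2\|C\|+2\|C'\|$. Let the $i$-th move replace $B_i$ by $B_i'$. Form the \emph{trace} $W$ by gluing successively to $P_0$, along $B_i$, an $(n+1)$-cell $e_i$ with boundary $B_i\cup B_i'$. This is a cell complex containing all the $P_i$, and each $e_i$ has at most $c$ faces. The subcomplexes $C$ and $C'$ are disjoint, since they have no common vertex. Flattening the cells $e_i$ gives a map $\pi:W\to M$ which is the identity on each $P_i$.

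Since $I(C)=I(C')$, Lemma \ref{bord} applied to $M\times[0,1]$ shows that $\gamma_C$ and $\gamma_{C'}$ are homotopic. The restriction of $\gamma_C\circ\pi$ to $A=C\sqcup C'$ is therefore homotopic to $\gamma_A$. By Proposition \ref{bounded}, $W$ has a cubical subdivision $X$ which leaves $A$ unchanged and has at most $c$ cubes in each $e_i$.

Put $C_i=X|_{P_i}$, so that $C_0=C$ and $C_r=C'$. One passes from $C_{i-1}$ to $C_i$ by exchanging the two hemispheres of the cubulated ball $X|_{e_i}$. Up to isomorphism, this ball and its hemispheres belong to a finite list which depends only on $n$. For each member of the list, fix a sequence of bubble moves as in Proposition \ref{hemi}. We obtain at most $cr$ bubble moves leading from $C$ to $C'$. This sequence is complete, by Proposition \ref{hemi}(1).

If $C$ and $C'$ are standard, then so are $A$, $X$ and all the $C_i$. By Proposition \ref{hemi}(2), every intermediate cubulation is then standard.

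\subsection{The lower bounds}
Lemma \ref{topachner} gives $\dt\le c\,\db$, and obviously $\db\le\dc$. For the links we use the following observation.

\begin{lemma}\label{linkchange}
Let $\rho$ be a cube in the support of a bubble move. If the move removes $\rho$, then $\lambda(L_\rho)\le c$. Otherwise it changes $\lambda(L_\rho)$ by at most $c$.
\end{lemma}

\begin{proof}
Let the move replace $B$ by $B'$. In the first case the link of $\rho$ is the boundary of a simplex. In the second case it undergoes the cell move which replaces the link of $\rho$ in $B$ by its link in $B'$, and Lemma \ref{topachner} applies.
\end{proof}

A complete sequence removes every cube $\rho$ of $C$. Hence $\lambda(L_\rho)$ is at most $c$ times the number of moves whose support contains $\rho$. A support has fewer than $3^{n+1}$ cubes, so summing over $\rho$ gives $\|C\|\le c\,\dc(C,C')$. The reverse of a complete sequence is complete, so the same holds for $\|C'\|$. This proves Theorem \ref{moves}. \qed

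\subsection{The proof of Corollary \ref{spheres}}
A shellable sphere with $t$ facets is turned into the boundary of a simplex by $t-1$ moves: apply (P2) to the complement of the last facet. Consequently, for a cubulation of any closed $n$-manifold,
\begin{equation}\label{shellable}
\|C\|\le c\,\#C\quad\text{if all the $L_\rho$ are shellable.}
\end{equation}
This applies when $\sd C$ is shellable, because $L_\rho$ is the link in $\sd C$ of a maximal chain of faces of $\rho$. The triangulation of $S^n$ as the boundary of a simplex is unique up to isotopy, since it has a symmetry reversing the orientation. So we also have $\dt(C,C')\le c\,(\#C+\#C')$, and Theorem \ref{moves} gives the result. \qed

\section{Cubulations with complicated links}

\subsection{A parity obstruction}
We construct two equivalent cubulations which cannot be related without simplifying a prescribed vertex link. For a triangulated closed $(n-1)$-manifold $L$, put
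\[ w(L)=\sum_{\emptyset\ne\tau\in L}\lambda(\lk(\tau,L))\ \ge\ \#L . \]
This involves only spheres of dimension at most $n-2$.

\begin{proposition}\label{parity}
Let $n\ge2$ and let $L$ be a triangulated $(n-1)$-sphere. There are bubble equivalent cubulations $C_1,C_2$ of $S^n$ such that
\[ \dt(C_1,C_2)+\#C_1+\#C_2\le c\,w(L),\qquad \lambda(\sd L)\le c\,\big(\db(C_1,C_2)+w(L)\big). \]
\end{proposition}

\begin{proof}
For $k=1,2$, divide $[0,k]$ into $k$ edges and put
\[ C_k=Q(v*L)\ \cup\ \big(Q(L)\times[0,k]\big)\ \cup\ Q(v'*L). \]
We view $C_2$ as a subdivision of $C_1$. The two \emph{poles} $v,v'$ have link $L$. Proposition \ref{hemi}, applied to $Q(v*L)\times[0,1]$, transforms $C_1$ into $C_2$ by bubble moves. These keep the ball $Q(v'*L)$ fixed, so they lead to the correct isotopy class.

The link of a cube $[\tau_0,\tau_1]$ in $Q(T)$ is $\partial\tau_0*\lk(\tau_1,T)$. Hence the link of any cube $\rho$ of $C_1$, other than a pole, has the form $K*\lk(\tau,L)$, where $\tau\neq\emptyset$ and $K$ is a possibly empty sphere of size at most $c$. Each $\tau$ arises from at most $c$ cubes. A Pachner move on $\lk(\tau,L)$ induces a cell move of size at most $c$ on this join. By Lemma \ref{topachner},
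\begin{equation}\label{nonpoles}
\sum_{\rho\in C_1,\ \rho\ne v,v'}\lambda(L_\rho)\le c\,w(L).
\end{equation}
By Lemma \ref{star}, both $C_1$ and $C_2$ are therefore turned into $\sd C_1$ by at most $c\,w(L)$ cell moves of size at most $c$. Lemma \ref{topachner} now gives the first inequality.

Since $S^n$ is simply connected, the graph of any cubulation of it is bipartite. A bubble move preserves the colors of the vertices which it does not remove, because the coloring of its support extends to the $(n+1)$-cube. The poles of $C_k$ are joined by a path of length $k+4$. So they have the same color in $C_2$ and different colors in $C_1$. In any sequence of moves from $C_2$ to $C_1$, some pole of $C_2$ must therefore be removed, or else end as a vertex of $C_1$ which is not a pole. Following the link of this pole, we obtain the second inequality from Lemma \ref{linkchange} and \eqref{nonpoles}.
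\end{proof}

\subsection{The proof of Theorem \ref{links}}
Triangulated spheres and balls of dimension at most 2 are shellable. So (1) follows from \eqref{shellable} and Theorem \ref{moves}. We also have
\begin{equation}\label{sdL}
\lambda(L)\le\lambda(\sd L)+c\,\#L\quad\text{if }\dim L\le4 .
\end{equation}
Indeed, $\sd L$ is obtained by starring the simplices $\tau$ of positive dimension, by decreasing dimension. When its turn comes, the star of $\tau$ is the shellable ball $\tau*\sd\lk(\tau,L)$, and (P2) applies.

Let $n=4$. A linear bound for $\lambda$ on $3$-spheres gives $\|C\|\le c\,\#C$, and hence \eqref{naive}. Conversely, every triangulated $3$-sphere has $w(L)\le c\,\#L$. So \eqref{naive}, Proposition \ref{parity} and \eqref{sdL} imply $\lambda(L)\le c\,\#L$. This proves (2).

Let $n=5$. King (\cite{Ki}) proved that two triangulations of $S^3$ with at most $t$ tetrahedra are related by fewer than $2^{201t^2}$ edge contractions and expansions. An expansion adds one vertex, and it replaces a cone over a disk by the cone over the boundary of that ball. By (P2) it costs a number of Pachner moves which is linear in the number of vertices. Hence $\lambda\le2^{ct^2}$ for these spheres, and $w(L)\le2^{c(\#L)^2}$ for every triangulated $4$-sphere $L$. Suppose that $\db$ were bounded by a tower of exponentials of fixed height in $\dt+\#C+\#C'$. By Proposition \ref{parity} and \eqref{sdL}, $\lambda(L)$ would be bounded by such a tower in $\#L$. But Lishak and Nabutovsky (\cite{LN}) proved that Pachner distances between triangulations of $S^4$ admit no such bound.

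Let $n\ge6$, and suppose that $\db$ were bounded by a computable function of $\dt+\#C+\#C'$, which we may take nondecreasing. Given a triangulated closed PL $(n-1)$-manifold $L$, one can compute $w(L)$ by exhaustive search, because all links in $L$ are spheres. Proposition \ref{parity} then gives a computable number $N$ such that $\lambda(\sd L)\le N$ whenever $L$ is a sphere. Trying all sequences of at most $N$ Pachner moves on $\sd L$ would decide whether $L$ is a PL sphere. This contradicts Novikov's theorem that spheres of dimension at least 5 cannot be recognized (see \cite{CL}). \qed

\end{document}
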